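# A short elementary proof of Schinzel's conjecture on composite lacunary polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zannier proved that if a composition $g(h(x))$ of non-constant complex polynomials has at most $l$ terms, then the number of terms of $h$ is bounded by a computable function of $l$ alone. We give a short self-contained proof. It uses the binomial series, the operator $x\,d/dx$, the pigeonhole principle and unique factorization, and it yields the explicit bound $(4l)^{(l+1)^l}$.

## 1. Introduction

We write $\#U$ for the number of non-zero terms of a polynomial or Laurent polynomial $U$.

**Theorem.** *Let $g,h\in\mathbb C[x]$ be non-constant, and suppose that $g(h(x))$ has at most $l$ non-constant terms. Then*
$$\#h\le B(l):=(4l)^{(l+1)^l}.$$

The bound depends on neither the coefficients nor the degree of $g$. So this is the main theorem of Zannier [Z2, Theorem 1] at full strength, with an explicit function $B$.

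### Previous results

Rényi and Erdős conjectured the existence of a bound for $g=x^2$. Schinzel [S] proved it for $g=x^d$ and conjectured it for every fixed $g$. For pure powers, Schinzel and Zannier [SZ] obtained a singly exponential bound, which is better than ours in that case.

Zannier [Z2] proved Schinzel's conjecture, uniformly in $g$. His proof has three parts.

1. A theorem from a separate paper [Z1] bounds $\deg g$ in terms of $l$, unless $h$ has the form $ax^n+b$.
2. The Puiseux expansion of $h$ is combined with a Brownawell–Masser type inequality for approximation by sums of $S$-units, applied in an auxiliary function field. This shows that $h$ is a ratio of two polynomials with boundedly many terms.
3. All the resulting identities are parametrized by finitely many varieties and lattices. An integrality argument then removes the denominator.

Karolus [K] made part 2 explicit, with the triply exponential bound $(4l)^{(2l)^{(3l)^{l+1}}}$ for the number of terms of the numerator and denominator. She also reports an independent, better, but still triply exponential bound of Dona.

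Fuchs, Mantova and Zannier [FMZ] extended the theorem to polynomial roots of arbitrary monic equations of bounded degree with lacunary coefficients. Their proof uses resolution of singularities, and they describe its bounds as highly iterated exponentials. I know of no other proof for general $g$.

### What is new

The proof below uses none of these results.

* **Part 1 is not needed.** We use only the first term of the expansion of $h$, so no estimate involves $\deg g$. It then turns out that either the theorem is immediate or $\deg g<l$.
* **Part 2 is replaced by the short lemma of Section 2.** No Wronskians, algebraic curves or $S$-units occur.
* **Part 3 is replaced by one auxiliary variable** and a substitution that removes a term of $g(h)$.
* **The bound is doubly exponential**, and it applies to $h$ itself rather than to a representation of $h$ as a ratio. To my knowledge this is also new.

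Several ideas are borrowed. From [Z2] come the expansion of a $d$-th root around the terms preceding a large gap, and the use of integrality in several variables. Applying Dirichlet's theorem to the exponents, so as to pass to two variables, goes back to the work on pure powers [S, SZ]. The multiplicity bound in Step 2 is Hajós's lemma, whose proof we include. Removing monomials with the operators $x\,d/dx-e$ is classical.

## 2. A lemma

We work in the field $\mathbb C((1/x))$ of formal Laurent series in $1/x$. For real $\sigma$, the symbol $O(x^\sigma)$ denotes a series all of whose exponents are at most $\sigma$. If $u=1+O(x^{-1})$ and $\beta\in\mathbb Q$, then $u^\beta=1+O(x^{-1})$ is defined by the binomial series. It obeys the usual rules for powers and derivatives.

**Lemma.** *Let $h\in\mathbb C[x]$ and $\beta\in\mathbb Q$. Let $\delta$ be a polynomial of degree $r$ in $1/x$ with constant term $1$, and let $P$ be a Laurent polynomial with $J$ terms. Suppose that*
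$$h\delta^\beta=P+O(x^{-b})\qquad\text{for some } b>Jr .$$
*Then $h\delta^\beta$ is a Laurent polynomial, and each of its exponents is an exponent of $P$.*

*Proof.* Put $\theta=x\,d/dx$ and $E=\prod_e(\theta-e)$, where $e$ runs over the $J$ exponents of $P$. The operator $E$ multiplies $x^n$ by $\prod_e(n-e)$. So it suffices to show that $E(h\delta^\beta)=0$.

For any Laurent polynomial $U$ and any $\gamma\in\mathbb Q$,
$$(\theta-e)(U\delta^\gamma)=(\delta\,\theta U+\gamma U\,\theta\delta-e\,\delta U)\,\delta^{\gamma-1}.$$
Applying this $J$ times gives $E(h\delta^\beta)=V\delta^{\beta-J}$, where $V$ is a Laurent polynomial whose exponents are all at least $-Jr$.

On the other hand $EP=0$, so $E(h\delta^\beta)=O(x^{-b})$, and hence $V=O(x^{-b})$. Since $-b<-Jr$, we get $V=0$. ∎

## 3. Proof of the theorem

Put $f=g(h)$, $d=\deg g$ and $b=\deg h$. We use induction on $l$; the cases $l\le2$ will be settled by the end of Step 2. Since $B$ is increasing, we may assume that $f$ has exactly $l$ non-constant terms. If $d=1$, then $\#h\le l+1\le B(l)$, so let $d\ge2$.

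### Step 0. Normalization

Replace $h$ and $f$ by suitable polynomials of degree one in $h$ and $f$ respectively, and change $g$ accordingly. In this way we arrange that $h$ is monic, that $f(0)=0$, and that
$$g(T)=\sum_{j=0}^d g_jT^j,\qquad g_d=1,\quad g_{d-1}=0 .$$
This does not change the number of non-constant terms of $f$ or of $h$. It therefore suffices to prove the strict inequality $\#h<B(l)$ for the normalized $h$.

Write
$$f=x^{db}\sum_{i=1}^{l}a_ix^{-n_i},\qquad 0=n_1<n_2<\dots<n_l<db,$$
with $a_1=1$ and all $a_i\ne0$. Since $g_{d-1}=0$, we have $f=h^d\,(1+O(x^{-2b}))$. Taking $d$-th roots gives
$$h=x^b\,(x^{-db}f)^{1/d}+O(x^{-b}).\tag{1}$$

### Step 1. A multiple of $h$ with few terms

Put $Q_j=(4l)^{(l+1)^j}$, so that $Q_{j+1}=Q_j^{\,l+1}$ and $Q_l=B(l)$. The $l$ intervals
$$[\,4lb/Q_{j+1},\ 4lb/Q_j\,),\qquad 0\le j\le l-1,$$
are disjoint, so one of them contains none of $n_2,\dots,n_l$. Let $Q=Q_j$ for such an interval, and let $K=Q/(2l)$, which is an integer $\ge2$. Since $Q\ge4l$, every $n_i$ satisfies
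$$n_i<b/Q^l\qquad\text{or}\qquad n_i\ge 2b/K .$$

Split $x^{-db}f=\delta+R$ accordingly. Then $\delta$ is a polynomial in $1/x$ with constant term $1$. If $r$ is its degree, we have
$$r<b/Q^l,\qquad R=O(x^{-2b/K}).\tag{2}$$

Put $A=\delta^{K-1/d}$ and $S=hA$. Multiplying (1) by $A$ gives
$$S=x^b\delta^K(1+R/\delta)^{1/d}+O(x^{-b}).$$
By (2), $R^k=O(x^{-2b})$ for $k\ge K$. Hence
$$S=P+O(x^{-b}),\qquad\text{where}\quad P=x^b\sum_{k=0}^{K}\binom{1/d}{k}R^k\delta^{K-k}.$$
Every exponent of $P$ has the form
$$b-(n_{i_1}+\dots+n_{i_K}),\tag{3}$$
with repeated indices allowed. Each index occurs between $0$ and $K$ times, so $\#P\le(K+1)^l<Q^l$.

By (2), $r\cdot\#P<b$, and the Lemma applies. Thus *$S$ is a Laurent polynomial with fewer than $Q^l$ terms, and its exponents have the form (3).*

### Step 2. Either we are done, or $d<l$

If $\delta=1$, then $h=S$ and $\#h<Q^l\le B(l)$, as required. Assume from now on that $\delta\ne1$.

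The series $A=S/h$ is a rational function of $t=1/x$, and
$$A^d=\delta^{dK-1}.$$
Therefore *$A$ is a polynomial in $t$ of degree at most $Kr$.*

Let $t=\rho$ be a root of $\delta$, of multiplicity $\mu\ge1$. Note that $\rho\ne0$. The last equation shows that $d$ divides $(dK-1)\mu$, so $d$ divides $\mu$.

Also $\mu<l$. Otherwise $(t\,d/dt)^j\delta$ would vanish at $\rho$ for $0\le j<l$. Summing over the at most $l$ terms of $\delta$, this reads
$$\sum_i n_i^{\,j}\,a_i\rho^{n_i}=0\qquad(0\le j<l),$$
which is impossible by Vandermonde's determinant. Hence
$$d+1\le l.\tag{4}$$
In particular $l\ge3$, so the theorem is proved for $l\le2$.

### Step 3. Lifting to two variables

Let $\|\cdot\|$ denote the distance to the nearest integer. By Dirichlet's pigeonhole theorem, applied to the $l-1$ numbers $n_2/b,\dots,n_l/b$, there is an integer $q$ with
$$1\le q\le Q^{l-1},\qquad \|qn_i/b\|<1/Q\quad\text{for all } i.$$

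Call an integer $e$ *good* if $\|qe/b\|<K/Q=1/(2l)$. All exponents of $f$, $S$ and $A$ are good:

* for $f$, because they are the numbers $db-n_i$;
* for $S$, by (3) and the triangle inequality;
* for $A$, because they satisfy $|qe/b|\le Q^{l-1}Kr/b<K/Q$, by (2).

Let $p(e)=\lfloor qe/b+\frac12\rfloor$, a nearest integer to $qe/b$. Define a $\mathbb C$-linear map $U\mapsto U^*$ from $\mathbb C[x^{\pm1}]$ to $\mathbb C[x^{\pm1},y^{\pm1}]$ by
$$(x^e)^*=x^ey^{p(e)}.$$
Clearly $U^*(x,1)=U(x)$.

If $e_1,\dots,e_k$ are good and $k\le l$, then their total rounding error is less than $1/2$ in absolute value. So
$$p(e_1+\dots+e_k)=p(e_1)+\dots+p(e_k).$$
Consequently $(U_1\cdots U_k)^*=U_1^*\cdots U_k^*$ whenever $k\le l$ and all exponents of the $U_i$ are good.

The equation $g(S/A)=f$ can be written as
$$\sum_{j=0}^d g_jS^jA^{d-j}=fA^d .$$
By (4), each product here has at most $l$ factors taken from $f,S,A$. So the same identity holds for $f^*,S^*,A^*$. Since $A^*\neq0$, this says that
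$$g(H)=f^*,\qquad\text{where}\quad H=S^*/A^*\in\mathbb C(x,y).$$

Now $g$ is monic, and $f^*$ lies in the unique factorization domain $\mathbb C[x,y]$. By the rational root theorem, $H\in\mathbb C[x,y]$. Setting $y=1$ in $HA^*=S^*$ gives $H(x,1)=h$. Moreover $d\deg_yH=\deg_yf^*=p(db)=dq$. Thus
$$\#h\le\#H,\qquad \deg_yH=q.\tag{5}$$

### Step 4. Removing a term

Write $f^*=\sum_{i=1}^l a_ix^{m_i}y^{p_i}$, where $m_i=db-n_i>0$ and $p_i=p(m_i)$. Choose $s$ with $p_s/m_s$ maximal. Then $p_s>0$, because $p_1=dq>0$. For $c\in\mathbb C\setminus\{0\}$ put
$$h_1(x)=H(x^{p_s},\,c\,x^{-m_s}).$$
Then
$$g(h_1)=\sum_{i=1}^l a_ic^{p_i}x^{\,p_sm_i-m_sp_i}.$$
All exponents on the right are non-negative, and the one with $i=s$ is zero. So $g(h_1)$ is a polynomial with at most $l-1$ non-constant terms. In particular, the Laurent polynomial $h_1$ has no pole at $0$, and is a polynomial. By induction, or trivially if $h_1$ is constant,
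$$\#h_1\le B(l-1).$$

The substitution sends $x^ey^j$ to $c^jx^{p_se-m_sj}$. Group together the terms of $H$ that are sent to the same power of $x$. Since $p_s\ne0$, the terms in one group have distinct values of $j\in\{0,\dots,q\}$. So each group has at most $q+1$ members, and its total coefficient is a non-zero polynomial in $c$.

Choose $c\neq0$ so that none of these finitely many polynomials vanishes. Then every group gives a term of $h_1$, and (5) yields
$$\#h\le\#H\le(q+1)\,\#h_1\le(Q^{l-1}+1)\,B(l-1)<Q^l\,B(l-1).$$
Both $Q$ and $B(l-1)=(4l-4)^{l^{l-1}}$ are at most $Q_{l-1}$. Therefore $\#h<Q_{l-1}^{\,l+1}=B(l)$. ∎

## 4. Remarks

**Other fields.** The proof is algebraic and works over any algebraically closed field of characteristic $0$. The theorem therefore holds over every field of characteristic $0$.

**The parametrization of decompositions.** Zannier's description of all decompositions [Z2, Theorems 2 and 2\*] follows from the theorem by his comparison of coefficients, which we recall. Its statement includes the degree bound of [Z1]: if $g(h)$ has at most $l$ terms and $h$ is not of the form $ax^n+b$, then $\deg g\le D:=2l(l+1)$. We use that bound only in this remark.

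Treating all coefficients and exponents as unknowns, expand
$$\sum_{j=0}^{D}g_j\Big(\sum_{k=1}^{B(l)}c_kx^{e_k}\Big)^j-\sum_{i=1}^{l}a_ix^{m_i}=\sum_\nu\gamma_\nu x^{\lambda_\nu}.$$
The $\gamma_\nu$ are integer polynomials in the coefficients, and the $\lambda_\nu$ are integer linear forms in the exponents. Each partition of the finite set of indices $\nu$ defines

* a lattice of exponent vectors, by requiring the $\lambda_\nu$ to agree within each block;
* a variety of coefficient vectors over $\mathbb Q$, by requiring the $\gamma_\nu$ to sum to zero over each block.

The expression vanishes if and only if, for some partition, the exponents lie in the lattice and the coefficients lie on the variety. This is the required finite, computable list of families.
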